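\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}

\title{Minimally Connected Matching Complexes:\\
Hypergraphs, Stability and Odd Matching Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{assm}{Assumptions}
\numberwithin{equation}{section}

\DeclareMathOperator{\conn}{conn}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\maketitle

\begin{abstract}
The complex of matchings of an $r$-uniform hypergraph with matching number $\nu$ has connectedness at least $\frac{\nu}{r}-2$. In their work on Ryser's Conjecture, Haxell, Narins and Szab\'o determined the bipartite graphs that attain this bound. They asked for corresponding characterizations for all graphs, for hypergraphs, and for graphs with odd matching number.

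We answer all three questions. Our main theorem characterizes the extremal $r$-uniform hypergraphs for every $r\geq 2$, with no assumption of partiteness. It follows from a stability theorem: if the connectedness exceeds the bound by $d/r$, then deleting at most $r(2r-1)d$ vertices leaves an extremal hypergraph. For graphs this is best possible for every $d$. We also characterize the graphs of odd matching number with the smallest possible connectedness. Here one new kind of piece appears. It occurs at most once and has at most ten vertices.
\end{abstract}

\section{Introduction}

Throughout, $r\geq 2$, and an \emph{$r$-graph} $\cH$ consists of a finite vertex set and a finite multiset of $r$-element subsets, its \emph{edges}. A \emph{graph} is a $2$-graph, so parallel edges are allowed. A \emph{matching} is a set of pairwise disjoint edges, and $V(M)$ is the union of the edges of a matching $M$. We write $\nu(\cH)$ for the maximum size of a matching and $\tau(\cH)$ for the minimum size of a vertex set meeting all edges. Deleting a vertex set $X$, with all edges that meet it, leaves $\cH-X$.

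Ryser conjectured that $\tau\leq(r-1)\nu$ in $r$-partite $r$-graphs. Aharoni~\cite{aharoni} proved this for $r=3$, and counterexamples for large $r$ have recently been announced~\cite{openai}. Aharoni's argument rests on a lower bound for the topological connectedness of a complex of matchings. Haxell, Narins and Szab\'o~\cite{HNS,HNS2} found the bipartite graphs for which that bound is tight, and used them to describe all $3$-partite $3$-graphs with $\tau=2\nu$. Szestopalow~\cite{szestopalow} later reproved the latter description with less topology. Our subject is the connectedness bound itself.

\subsection{Connectedness of Line Graphs}

The matchings of $\cH$, including the empty one, form a simplicial complex $\Delta(\cH)$, which is the independence complex of the line graph $L(\cH)$. Let $\conn(L(\cH))$ be the largest $k$ for which it is $k$-connected, and put
\[
 \eta(\cH)=\conn(L(\cH))+2.
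\]
Thus $\eta(\cH)=0$ if $\cH$ has no edges, and $\eta(\cH)=\infty$ if $\Delta(\cH)$ is contractible. The following bound goes back to Aharoni and Haxell~\cite{aharonihaxell}; see \cite[Theorem 1.2]{HNS}.

\begin{thm}\label{thm:lower}
Every $r$-graph $\cH$ satisfies $\eta(\cH)\geq\nu(\cH)/r$.
\end{thm}

Write $P_4$ and $C_4$ for the path and the cycle on four vertices.

\begin{thm}[\cite{HNS,HNS2}]\label{thm:hns}
A bipartite graph $G$ has $\eta(G)=\nu(G)/2$ if and only if it contains $\nu(G)/2$ vertex-disjoint copies of $C_4$ or $P_4$ such that each edge of $G$ either has both ends in one of the cycles or meets an interior vertex of one of the paths.
\end{thm}

Such a system is called a \emph{CP-decomposition}. Section 5 of \cite{HNS} asks for extensions to non-bipartite graphs, to $r$-graphs, and to odd matching numbers. The closest other results we know are the following. Haxell and Narins~\cite{haxellnarins} strengthened Theorem~\ref{thm:lower} for bipartite graphs in terms of the maximum degree and the number of edges. The graphs with $\Delta(G)$ disconnected are described in~\cite{bayer}.

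A \emph{transversal} of a matching $P$ of size $r$ is an edge meeting every edge of $P$. It necessarily lies inside $V(P)$.

\begin{defn}
A \emph{block} of an $r$-graph $\cH$ is a pair $(P,C)$, where $P$ is a matching of size $r$ and $C$ is a nonempty set of transversals of $P$. An edge is \emph{at home} in $(P,C)$ if it belongs to $C$ or meets every edge of $C$. A \emph{block decomposition of order $p$} is a set of $p$ blocks, with pairwise disjoint vertex sets $V(P)$, such that every edge of $\cH$ is at home in one of them.
\end{defn}

Our main theorem answers the first two questions.

\begin{thm}\label{thm:main}
An $r$-graph $\cH$ satisfies $\eta(\cH)=\nu(\cH)/r$ if and only if it has a block decomposition. Every block decomposition has order $\nu(\cH)/r$.
\end{thm}

\begin{cor}\label{cor:graphs}
Theorem~\ref{thm:hns} holds for all graphs, bipartite or not.
\end{cor}

The proof also describes the hypergraphs that miss equality by any given amount.

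\begin{thm}\label{thm:stability}
Let $\cH$ be an $r$-graph with $\eta(\cH)<\infty$, let $d=r\eta(\cH)-\nu(\cH)$, and let $M$ be a maximum matching. There is a set $X$ of at most $r(2r-1)d$ vertices such that $\cH-X$ has a block decomposition of order at least $\eta(\cH)-2d$, whose matchings are subsets of $M$.
\end{thm}

The bound on the order is best possible for all $r$ and $d$. For $r=2$ the bound on $|X|$ is best possible too. For graphs we obtain in addition a strengthening of Theorem~\ref{thm:lower}. Let $\gamma(G)$ be the least number of sets needed to cover the edge set of $G$, where a set may consist either of all edges meeting a given edge, or of all edges inside a given set of at most four vertices. No such set contains three disjoint edges, so $\gamma(G)\geq\nu(G)/2$.

\begin{cor}\label{cor:gamma}
Every graph $G$ satisfies $\eta(G)\geq\frac13\bigl(\nu(G)+\gamma(G)\bigr)$.
\end{cor}

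We turn to the third question. A \emph{cherry} is a pair of distinct intersecting edges of a graph. It is either a path on three vertices or a pair of parallel edges.

\begin{defn}\label{def:cherry}
A \emph{cherry decomposition of order $k$} of a graph $G$ consists of $k$ vertex-disjoint cherries, a matching $F$, and disjoint subsets of $V(G)\setminus V(F)$ called \emph{bags}, with the following properties.
\begin{enumerate}
\item[(1)] Every edge of $F$ belongs to one of the cherries. Each cherry without an edge of $F$ is a path on three vertices inside a bag.
\item[(2)] A bag containing $j$ of the cherries has at most $3j+1$ vertices. Here $j=1$ for all bags with at most one exception, for which $j\in\{2,3\}$.
\item[(3)] Every edge of $G$ meets an edge of $F$ or has both ends in one bag.
\end{enumerate}
\end{defn}

The edges of $F$ play the part of the middle edges of the $P_4$'s, and the bags with $j=1$ play the part of the $C_4$'s. By Theorem~\ref{thm:lower}, a graph with matching number $2k-1$ has $\eta\geq k$.

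\begin{thm}\label{thm:odd}
Let $G$ be a graph with $\nu(G)=2k-1$. Then $\eta(G)=k$ if and only if $G$ has a cherry decomposition of order $k$.
\end{thm}

The exceptional bag is needed even for bipartite graphs: a cherry decomposition of $K_{5,5}$ of order $3$ must have a single bag with ten vertices.

\subsection{Topological Tools}

The proof in \cite{HNS} applies Meshulam's theorem~\cite{meshulam} to subgraphs of the line graph. We use Forman's discrete Morse theory~\cite{forman} instead, in the following form.

A \emph{schedule} of a finite family $\cF$ of sets is an ordered partition of $\cF$ into \emph{steps}, such that no member lies in an earlier step than one of its subsets. Each step must be either a pair $\{\sigma,\sigma\cup\{e\}\}$ with $e\notin\sigma$, or a single set, which is then called \emph{critical}. Let $\mu(\cF)$ be the maximum, over all schedules, of the smallest size of a critical set, taken to be $\infty$ if there is none. Listing the members singly by increasing size shows that $\mu(\cF)\geq\min_{\sigma\in\cF}|\sigma|$. For families on disjoint ground sets put $\cF*\cF'=\{\sigma\cup\sigma':\sigma\in\cF,\ \sigma'\in\cF'\}$.

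\begin{lem}\label{lem:morse}
\begin{enumerate}
\item[(i)] A simplicial complex $\Delta$ is $(\mu(\Delta)-2)$-connected.
\item[(ii)] Let $\cF$ be partitioned into $\cF_1,\dots,\cF_n$, so that for $i<j$ no member of $\cF_j$ is a subset of a member of $\cF_i$. Then $\mu(\cF)\geq\min_i\mu(\cF_i)$.
\item[(iii)] $\mu(\cF*\cF')\geq\mu(\cF)+\mu(\cF')$.
\end{enumerate}
\end{lem}

These facts are standard (see \cite[Chapter 4]{jonsson}), and the Appendix contains their proofs. We also need results on complete graphs. The two edges of a cherry form a $0$-sphere in $\Delta(G)$, so the join of $j$ vertex-disjoint cherries is a $(j-1)$-sphere.

\begin{thm}[\cite{blvz,bouc,sw}]\label{thm:complete}
\begin{enumerate}
\item[(i)] $\eta(K_n)=\lfloor\frac{n+1}{3}\rfloor$ for $n\geq3$, and $\eta(K_{n,n})=\lfloor\frac{2n+1}{3}\rfloor$ for $n\geq2$.
\item[(ii)] For $j\geq2$, the group $\tilde H_{j-1}(\Delta(K_{3j+1});\mathbb Z)$ has order $3$, and the join of any $j$ vertex-disjoint cherries generates it.
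\end{enumerate}
\end{thm}

Part (i) is \cite[Theorems 1.1 and 3.1]{sw}. Part (ii) is due to Bouc; see \cite[Theorem 1.3 and Lemma 2.5]{sw}, and note that all such joins are equivalent under the symmetric group. We use (i) only in examples, and (ii) only for the ``if'' direction of Theorem~\ref{thm:odd}.

\subsection{The Structure of the Paper}

Section~\ref{sec:spanning} reduces the study of $\Delta(\cH)$ to the matchings that meet every edge of a fixed maximum matching. Section~\ref{sec:char} proves Theorems~\ref{thm:main} and~\ref{thm:stability} with their corollaries, and gives the examples showing tightness. Theorem~\ref{thm:odd} is proved in Section~\ref{sec:odd}. Section~\ref{sec:remarks} contains remarks and open problems.

\section{Spanning Matchings}\label{sec:spanning}

Let $M$ be a nonempty matching of $\cH$. A vertex outside $V(M)$ is \emph{exposed}. For an edge $e\notin M$, let $N(e)$ be the set of edges of $M$ that meet $e$. A matching $\sigma$ is \emph{spanning} if $\sigma\cap M=\emptyset$ and $\bigcup_{e\in\sigma}N(e)=M$. Let $\cS$ be the family of spanning matchings, and let $\Delta_0=\Delta(\cH)\setminus\cS$.

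The complex $\Delta_0$ is a star cluster in the sense of Barmak~\cite{barmak}, who showed that star clusters in independence complexes are contractible.

\begin{lem}\label{lem:star}
The family $\Delta_0$ is a contractible subcomplex of $\Delta(\cH)$, and $\eta(\cH)\geq\mu(\cS)$.
\end{lem}

\begin{proof}
A matching $\sigma$ lies in $\Delta_0$ exactly when $\sigma\cup\{m\}$ is a matching for some $m\in M$, so $\Delta_0$ is a subcomplex. Order $M$. For $\sigma\in\Delta_0$, let $m$ be the first edge of $M$ that meets no edge of $\sigma\setminus M$, and pair $\sigma\setminus\{m\}$ with $\sigma\cup\{m\}$. Sorting the pairs first by $|\sigma\setminus M|$ and then by size gives a schedule of $\Delta_0$ without critical sets. Both assertions now follow from Lemma~\ref{lem:morse}(i) and (ii).
\end{proof}

A spanning matching has at least $|M|/r$ edges, so Lemma~\ref{lem:star} contains Theorem~\ref{thm:lower}.

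\section{The Characterization Theorem}\label{sec:char}

The results of this section come from one statement, which keeps track of the exposed vertices separately.

\begin{thm}[Block Decomposition Theorem]\label{thm:block}
Let $\cH$ be an $r$-graph with $\eta(\cH)<\infty$, and let $M$ be a maximum matching. There are integers $p,y\geq0$ with
\[
 p-y\geq 2\nu(\cH)-(2r-1)\eta(\cH),
\]
and a set $X$ consisting of $y$ exposed vertices and the vertices of $\nu(\cH)-rp$ edges of $M$, such that $\cH-X$ has a block decomposition of order $p$ whose matchings partition the other edges of $M$.
\end{thm}

We first deduce the statements made in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We have $2\nu-(2r-1)\eta=\eta-2d$, so $p\geq\eta-2d+y$. Hence
\[
 |X|=r(\nu-rp)+y\leq r\bigl(\nu-r\eta+2rd\bigr)-(r^2-1)y\leq r(2r-1)d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
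If $\eta(\cH)=\nu(\cH)/r$, then Theorem~\ref{thm:stability} applies with $d=0$ and gives $X=\emptyset$.

Conversely, let $(P_1,C_1),\dots,(P_p,C_p)$ be a block decomposition. If $p=0$, then $\cH$ has no edges, so let $p\geq1$. Choose a home for each edge; an edge inside $V(P_i)$ can only be at home in block $i$. Send the edges of $C_i$ to a point $i^+$, and the other edges with home $i$ to a point $i^-$. Every edge sent to $i^+$ meets every edge sent to $i^-$. So we have a simplicial map from $\Delta(\cH)$ to the sphere $S^{p-1}$ obtained as the join of the pairs $\{i^+,i^-\}$. Sending $i^+$ to an edge of $C_i$ and $i^-$ to an edge of $P_i$ gives a simplicial right inverse. Thus $S^{p-1}$ is a retract of $\Delta(\cH)$, and $p\geq\eta(\cH)\geq\nu(\cH)/r\geq p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Let $(\{m,m'\},C)$ be a block of a graph. If $C$ contains disjoint edges $e$ and $f$, then $m,e,m',f$ form a $C_4$, and every edge at home in the block has both ends in this cycle. Otherwise take any $e\in C$. Then $m,e,m'$ form a $P_4$, and every edge at home in the block meets $e$. So a block decomposition yields a CP-decomposition.

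Conversely, turn a path $m,e,m'$ into a block by taking $C=\{e\}$. For a cycle $m,e,m',f$, let $C$ consist of $e$, $f$ and all edges parallel to them. Every other edge inside the cycle meets both $e$ and $f$, so we obtain a block decomposition.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gamma}]
We may assume $\eta(G)<\infty$ and apply Theorem~\ref{thm:block}. By the preceding proof, $p$ sets cover the edges of $G-X$. The edges meeting $X$ are covered by one set for each of the $\nu-2p$ edges of $M$ in $X$, and at most one for each exposed vertex in $X$. So $\gamma\leq\nu-(p-y)\leq3\eta-\nu$.
\end{proof}

\subsection{Lemmas on Clusters and Bridges}

\begin{assm}
In this subsection and the next, $M$ is a nonempty maximum matching of the $r$-graph $\cH$. Thus $1\leq|N(e)|\leq r$ for every edge $e\notin M$.
\end{assm}

For an $r$-subset $P\subseteq M$, form the graph on the transversals of $P$ in which disjoint transversals are adjacent. If $C$ is the vertex set of a component of this graph, we call $(P,C)$ an \emph{$M$-block}. Every edge $e$ with $|N(e)|=r$ belongs to the set $C$ of exactly one $M$-block, the \emph{block of $e$}.

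Let $\sigma$ be a matching with $\sigma\cap M=\emptyset$. Its \emph{clusters} are the components of the graph on $\sigma$ in which $e$ and $e'$ are adjacent when $N(e)\cap N(e')\neq\emptyset$. We distinguish three kinds.
\begin{itemize}
\item A cluster is \emph{plain} if its edges are transversals of the same $r$-subset of $M$. Being pairwise disjoint, they all have the same block.
\item A \emph{bridge} is a cluster $\{f,e_1,\dots,e_j\}$ in which $N(e_1),\dots,N(e_j)$ are disjoint $r$-sets whose union contains $N(f)$, and each of them meets $N(f)$ but differs from it. The blocks of the bridge are those of $e_1,\dots,e_j$.
\item All other clusters are \emph{irregular}.
\end{itemize}
In a bridge we have $N(e_i)\not\subseteq N(f)$, since $|N(f)|\leq r$. So $f$ is the only edge whose removal leaves the same edges of $M$ met. For $r=2$, a bridge is either two copies of $P_4$ joined end to end by $f$, or one copy joined at an end to an exposed vertex.

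For $\sigma\in\cS$, let $I(\sigma)$ be the union of its irregular clusters, and let $\cB(\sigma)$ be the set of blocks of its other clusters.

\begin{lem}\label{lem:monotone}
If $\sigma\subseteq\sigma'$ are spanning, then either $|I(\sigma)|<|I(\sigma')|$, or $I(\sigma)=I(\sigma')$ and $\cB(\sigma)=\cB(\sigma')$.
\end{lem}

\begin{proof}
From each cluster of $\sigma'$, the matching $\sigma$ keeps enough edges to meet the same edges of $M$. From a plain cluster it therefore keeps a plain cluster with the same block. From a bridge it keeps either everything, or just $e_1,\dots,e_j$, which become plain clusters. Hence $I(\sigma)\subseteq I(\sigma')$, and in case of equality $\cB(\sigma)=\cB(\sigma')$.
\end{proof}

\begin{lem}\label{lem:count}
If an irregular cluster has $a$ edges, meets $c$ edges of $M$ and contains $y$ exposed vertices, then $2c+y\leq(2r-1)a$.
\end{lem}

\begin{proof}
If $a=1$, then $c+y\leq r$, and $c\leq r-1$ because the cluster is not plain. Adding these gives the claim. If $a\geq2$, order the edges so that each one after the first meets an edge of $M$ that an earlier one meets. This shows $c+y\leq(r-1)a+1$, so $2c+y\leq2(r-1)a+2\leq(2r-1)a$.
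\end{proof}

A \emph{node} is an $M$-block or an exposed vertex, and a \emph{frame} is a set $Q$ of pairwise vertex-disjoint nodes. Let $b(Q)$ be the number of blocks in $Q$. A bridge \emph{occupies} its blocks and the exposed vertices of its edge $f$. Each of these nodes contains a vertex of $f$, so there are at most $r$ of them. A \emph{bridge of $Q$} is one that occupies only nodes of $Q$.

Let $\cF(Q)$ be the family of matchings obtained as follows. Take a set of bridges of $Q$, no two occupying a common node, and add one plain cluster from each block of $Q$ that is still unoccupied. A member with $t$ bridges has at least $b(Q)+t$ edges. In particular $\mu(\cF(Q))\geq b(Q)$.

The next lemma is the core of the proof. Its classification by the bridges that meet a fixed bridge is modelled on Bouc's exact sequence for complete graphs~\cite{bouc}.

\begin{lem}[Bridge Lemma]\label{lem:bridge}
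If $\mu(\cF(Q))\leq b(Q)+s$, then there is a set $Z\subseteq Q$ with $|Z|\leq(2r-1)s$ such that $Q\setminus Z$ has no bridge.
\end{lem}

\begin{proof}
The hypothesis forces $s\geq0$. We use induction on $|Q|$. If $Q$ has no bridge, take $Z=\emptyset$. Otherwise fix a bridge $g=\{f,e_1,\dots,e_j\}$ of $Q$, and let $A$ be the set of nodes it occupies.

For $\sigma\in\cF(Q)$, let $\beta(\sigma)$ be the set of bridges in $\sigma$, other than $g$, that occupy a node of $A$. As in Lemma~\ref{lem:monotone}, passing to a subset within $\cF(Q)$ creates no new bridge. So $\sigma\subseteq\sigma'$ implies $\beta(\sigma)\subseteq\beta(\sigma')$. Partition $\cF(Q)$ according to $\beta(\sigma)$, and order the classes by $|\beta(\sigma)|$. By Lemma~\ref{lem:morse}(ii), the class of some value $\beta$ has $\mu\leq b(Q)+s$.

Let $A'$ consist of $A$ and the nodes occupied by the bridges in $\beta$, and put $t=\max\{|\beta|,1\}$. Then
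\[
 |A'|\leq r+(r-1)|\beta|\leq(2r-1)t.
\]
In a member of our class, no bridge occupies nodes both inside and outside $A'$. The class is therefore $\cG*\cF(Q\setminus A')$, where $\cG=\{\sigma\in\cF(A'):\beta(\sigma)=\beta\}$.

\begin{claim}
$\mu(\cG)\geq b(A')+t$.
\end{claim}

If $\beta\neq\emptyset$, every member of $\cG$ has at least that many edges. So let $\beta=\emptyset$. Then $A'=A$ and $b(A)=j$. The family $\cG$ consists of $g$ and all unions of $j$ plain clusters, one from each block of $A$. Its members of size $j$ are the choices of one transversal from each block. Call two choices adjacent if they differ in exactly one block and their two transversals there are disjoint. By the definition of an $M$-block, this is a Cartesian product of connected graphs, and so is connected.

List the choices as $\rho_0,\rho_1,\dots$, with $\rho_0=g\setminus\{f\}$, so that each $\rho_i$ with $i\geq1$ has an earlier neighbour $\rho_i'$. Begin a schedule with the steps
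\[
 \{\rho_0,g\},\quad\{\rho_1,\rho_1\cup\rho_1'\},\quad\{\rho_2,\rho_2\cup\rho_2'\},\quad\dots,
\]
and then list the remaining members of $\cG$ singly by increasing size. This is a schedule, because the only proper subset of $g$ in $\cG$ is $\rho_0$, and those of $\rho_i\cup\rho_i'$ are $\rho_i$ and $\rho_i'$. All critical sets have size at least $j+1$, which proves the claim.

Lemma~\ref{lem:morse}(iii) now gives $\mu(\cF(Q\setminus A'))\leq b(Q\setminus A')+s-t$. By induction, removing at most $(2r-1)(s-t)$ nodes from $Q\setminus A'$ destroys all its bridges. Let $Z$ consist of these nodes and $A'$.
\end{proof}

\subsection{Proof of the Block Decomposition Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
If $\cH$ has no edges, take $X=\emptyset$. Otherwise put $k=\eta(\cH)$ and $\nu=|M|$. By Lemma~\ref{lem:star}, $\mu(\cS)\leq k$. Partition $\cS$ according to the pair $(I(\sigma),\cB(\sigma))$, and order the classes by $|I(\sigma)|$. By Lemmas~\ref{lem:monotone} and~\ref{lem:morse}(ii), the class of some pair $(I,\cB)$ has $\mu\leq k$.

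Let $Q$ be the frame consisting of $\cB$ and the exposed vertices that lie in no edge of $I$, and write $b=b(Q)$. The matchings of the blocks in $\cB$ partition the edges of $M$ not met by $I$. So the edges of $I$ avoid all nodes of $Q$, and our class is exactly $\{I\}*\cF(Q)$. By Lemma~\ref{lem:morse}(iii),
\[
 \mu(\cF(Q))\leq b+s,\qquad\text{where } s=k-|I|-b.
\]
The Bridge Lemma gives a set $Z$ of at most $(2r-1)s$ nodes such that $Q\setminus Z$ has no bridge. Let $X$ be the set of vertices lying in no node of $Q\setminus Z$. Let $p$ be the number of blocks in $Q\setminus Z$, and $y$ the number of exposed vertices in $X$.

\medskip\noindent\textbf{Step 1.} \emph{The blocks in $Q\setminus Z$ form a block decomposition of $\cH-X$.}

Suppose that an edge $f$ of $\cH-X$ is at home in none of them. Then $f\notin M$, and $N(f)$ is a nonempty subset of the union of their matchings. Let $(P_1,C_1),\dots,(P_j,C_j)$ be those whose matching meets $N(f)$. For each $i$ we have $f\notin C_i$, and some $e_i\in C_i$ is disjoint from $f$. Moreover $N(f)\neq P_i$, since otherwise $f$ would be a transversal of $P_i$ disjoint from $e_i$, and hence would lie in $C_i$. Thus $\{f,e_1,\dots,e_j\}$ is a bridge of $Q\setminus Z$, a contradiction.

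\medskip\noindent\textbf{Step 2.} \emph{We have $p-y\geq2\nu-(2r-1)k$.}

Let $y_I$ be the number of exposed vertices in the edges of $I$. These edges meet $\nu-rb$ edges of $M$, so summing Lemma~\ref{lem:count} over the clusters of $I$ gives
\[
 2(\nu-rb)+y_I\leq(2r-1)|I|=(2r-1)(k-b-s).
\]
Each node of $Z$ either lowers $p$ by one or raises $y$ by one. Therefore
\[
 p-y=b-y_I-|Z|\geq b-y_I-(2r-1)s\geq2\nu-(2r-1)k.\qedhere
\]
\end{proof}

\subsection{Tightness}

\begin{prop}
For all $r\geq2$ and $d\geq0$, the bound $\eta(\cH)-2d$ in Theorem~\ref{thm:stability} is attained. For $r=2$ the bound on $|X|$ is attained at the same time, also by a bipartite graph.
\end{prop}

\begin{proof}
For $r=2$ take $K_{6d+4}$ or $K_{3d+2,3d+2}$. Both have $\nu=3d+2$ and, by Theorem~\ref{thm:complete}(i), $\eta=2d+1$. So $2\eta-\nu=d$ and $\eta-2d=1$. Consider a CP-decomposition of an induced subgraph with at least one piece. Every piece contains two vertices that are not interior to a $P_4$, one from each class in the bipartite case. An edge from such a vertex to a vertex outside all pieces, or to such a vertex of another piece, has no home. Hence the subgraph has exactly four vertices, and $|X|=6d$.

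Now let $r\geq3$. Take a perfect matching $M$ of size $r(2d+1)-d$, containing edges $m_1,\dots,m_d$. Add a set $T=\{e_0,e_1,e_1',\dots,e_d,e_d'\}$ of disjoint edges, each meeting $r$ edges of $M$. Do this so that $m_i$ meets both $e_i$ and $e_i'$, while every other edge of $M$ meets exactly one member of $T$. Let $W$ be the set of the $2d$ vertices in which $T$ meets $m_1,\dots,m_d$. For each $e\in T$ choose distinct $n(e),\ell(e)\in N(e)\setminus\{m_1,\dots,m_d\}$, and add the edges $(n(e)\setminus e)\cup\{w\}$ for all $w\in W$.

The only edge outside $M$ that meets $\ell(e)$ is $e$, and $T$ is a maximal matching. So $T$ is the only spanning matching. By Lemma~\ref{lem:star}, $\Delta(\cH)\simeq\Delta(\cH)/\Delta_0\simeq S^{2d}$. Hence $\eta=2d+1$ and $r\eta-\nu=d$.

The only blocks with matching inside $M$ are the pairs $(N(e),\{e\})$ with $e\in T$. Suppose that a decomposition of some $\cH-X$ uses two of them, given by $e$ and $\tilde e$. We may assume $m_i\in N(\tilde e)$ for some $i$. Take $w\in W\cap m_i$ with $w\notin\tilde e$. Then $(n(e)\setminus e)\cup\{w\}$ is an edge of $\cH-X$ with no home. So the order is at most $1=\eta-2d$.
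\end{proof}

\section{Odd Matching Numbers}\label{sec:odd}

This section proves Theorem~\ref{thm:odd}. We begin with the easier direction.

\begin{prop}\label{prop:if}
If $G$ has a cherry decomposition of order $k\geq1$, then $\eta(G)\leq k$.
\end{prop}

\begin{proof}
Let $K$ be the join of the following complexes: a two-point complex $\{f^+,f^-\}$ for each $f\in F$, and a copy of $\Delta(K_{3j+1})$ for each bag with $j$ cherries. Regard the bag as a set of vertices of this $K_{3j+1}$. Send $f\in F$ to $f^+$, and the other edge of its cherry to $f^-$. Send any further edge that meets $F$ to $f^-$, for some $f$ that it meets. Send an edge inside a bag to the edge of the complete graph with the same ends. This is a simplicial map $\Delta(G)\to K$.

It takes the join of the $k$ cherries to a join of spheres, one in each factor of $K$. Each of these has a nonzero reduced homology class over $\mathbb F_3$. This is clear for $\{f^+,f^-\}$. It holds for $j=1$ because the two edges of a cherry lie in different components of $\Delta(K_4)$, and for $j\geq2$ by Theorem~\ref{thm:complete}(ii). By the K\"unneth formula for joins, the image is nonzero in $\tilde H_{k-1}(K;\mathbb F_3)$. So $\Delta(G)$ is not $(k-1)$-connected.
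\end{proof}

\subsection{Lemmas on Strings}

For $U\subseteq V(G)$ write $\Delta(U)=\Delta(G[U])$. We identify a path with its vertex set in this notation. A \emph{sphere} in $\Delta(U)$ will mean a continuous map from some $S^{j-1}$, where $S^{-1}=\emptyset$, considered up to homeomorphisms of the domain. Spheres on disjoint sets $U$ and $U'$ have a join in $\Delta(U\cup U')$, and homotopies of the factors give a homotopy of the join. A sphere \emph{avoids} $v$ if it lies in $\Delta(U\setminus\{v\})$. A sphere that avoids both ends of an edge lies in a cone, and is therefore null-homotopic.

A \emph{string} is a path $W=w_0w_1\dots w_{3j}$ with $j\geq0$. Its \emph{inner edges} are the edges $w_{3a-2}w_{3a-1}$, and its \emph{substrings} are the paths $w_{3a}\dots w_{3b}$. For $0\leq a\leq j$, delete $w_{3a}$ and cut the rest of $W$ into $j$ paths on three vertices. Let $z_W^a$ be the join of these cherries.

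The spheres $z_W^{a-1}$ and $z_W^a$ differ only in that $w_{3a-1}w_{3a}$ is replaced by $w_{3a-3}w_{3a-2}$. These two edges are disjoint from each other and from the other cherries, so the spheres are homotopic in $\Delta(W)$. We write $z_W$ for any of them.

Call a vertex \emph{free in $W$} if $z_W$ is homotopic in $\Delta(W)$ to a sphere avoiding it. If $W'$ is a substring, then $z_W$ is the join of $z_{W'}$ with cherries outside $W'$. So a vertex that is free in $W'$ is free in $W$.

The next lemma is a topological counterpart of the shrinking of blossoms in Edmonds' matching algorithm~\cite{edmonds}.

\begin{lem}[Segment Lemma]\label{lem:segment}
Every string $W$ has a set $F_W$ of inner edges with the following property. Deleting $V(F_W)$ splits $W$ into substrings, called \emph{segments}, such that no edge of $G$ joins two segments and every vertex of a segment is free in that segment. A string on four vertices is a single segment only if its ends are adjacent.
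\end{lem}

\begin{proof}
Start with all inner edges in $F_W$, so that the segments are single vertices. Suppose that an edge $uu'$ joins two current segments, and let $W'$ be the shortest substring containing both segments. We show that all vertices of $W'$ are free in $W'$. We can then remove the inner edges of $W'$ from $F_W$ and repeat. When the process stops, the lemma follows.

The vertices of the current segments are already free. So let $ww'\in F_W$ lie in $W'$. Then $W'$ consists of a substring $L$, the vertices $w,w'$, and a substring $L'$, in this order. We may assume $u\in L$ and $u'\in L'$. If $x$ is the first vertex of $L'$, then
\[
 z_{W'}\simeq z_L*\{ww',w'x\}*z^0_{L'}.
\]
Since $u$ is free in $L$, we may take $z_L$ to avoid $u$. Since $u'$ is free in $L'$ and $uu'$ is an edge, $z^0_{L'}$ bounds a disc $D$ in $\Delta(L'\cup\{u\})$. (If $L'$ is a single vertex, $D$ is the point $uu'$.)

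The sphere $\{ww',w'x\}*z^0_{L'}$ consists of two cones over $z^0_{L'}$. The cone with apex $ww'$ and the disc $D$ both lie in the contractible complex $ww'*\Delta(L'\cup\{u\})$, so they are homotopic relative to their boundary. Replacing this cone by $D$ gives a sphere that avoids $w$. The homotopy takes place in $\Delta(L'\cup\{u,w,w'\})$, so we may join it with $z_L$. Thus $w$ is free in $W'$. Reversing the string shows the same for $w'$.
\end{proof}

\begin{assm}
For the rest of this section, $G$ is a graph with $\nu(G)=2k-1$ and $\eta(G)=k$.
\end{assm}

\begin{defn}
A \emph{configuration} is a partition of $V(G)$ into strings $W_1,\dots,W_h$ and a set $R$, together with a sphere $z_R$ in $\Delta(R)$, such that
\[
 z=z_{W_1}*\dots*z_{W_h}*z_R
\]
has dimension $k-1$ and is not null-homotopic in $\Delta(G)$, and one of the following holds.
\begin{enumerate}
\item[(a)] $R$ and $z_R$ are empty. All strings have $1$ or $4$ vertices, except for at most one with $7$ or $10$.
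\item[(b)] $z_R$ is a cherry with vertex set $R$. All strings have $1$ or $4$ vertices.
\item[(c)] $R$ is the vertex set of a path $v_1\dots v_6$, and $z_R$ is the join of the cherries $v_1v_2v_3$ and $v_4v_5v_6$. All strings have $1$ or $4$ vertices.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:config}
The graph $G$ has a configuration.
\end{lem}

\begin{proof}
Fix a maximum matching $M$. By Lemma~\ref{lem:star}, $\Delta(G)\simeq\Delta(G)/\Delta_0$. Apart from the base point, the quotient has one cell of dimension $|\sigma|-1$ for each spanning matching $\sigma$, and $|\sigma|\geq k$. So its $(k-1)$-skeleton is a wedge of spheres, indexed by the spanning matchings of size $k$. Since the quotient is not $(k-1)$-connected, the sphere of some such $\sigma$ is not null-homotopic.

The $k$ sets $N(e)$ with $e\in\sigma$ have size at most $2$ and cover the $2k-1$ edges of $M$. This leaves two possibilities.
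\begin{itemize}
\item The sets are disjoint and one has size $1$. Then $M\cup\sigma$ consists of $k-1$ copies of $P_4$ and a cherry.
\item All sets have size $2$ and exactly one edge of $M$ is covered twice. Then $M\cup\sigma$ consists of $k-2$ copies of $P_4$ and a path on six vertices.
\end{itemize}
Take the copies of $P_4$ and the remaining single vertices as strings, and the cherry or the longer path as $R$.

Each cherry of the resulting sphere $z$ consists of an edge of $\sigma$ and an edge of $M$. So $\sigma$ is a facet of $z$, and all other faces of $z$ lie in $\Delta_0$. The image of $z$ in the quotient is thus homotopic to the sphere of $\sigma$, and $z$ is not null-homotopic.
\end{proof}

\subsection{Proof of the Characterization}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The ``if'' direction follows from Proposition~\ref{prop:if} and Theorem~\ref{thm:lower}. For the converse, take a configuration with $|R|$ minimum. Apply the Segment Lemma to each string, and let $O$ be the union of all segments. No edge joins two segments of the same string. No edge joins segments of different strings either, since $z$ would then be homotopic to a sphere avoiding both its ends.

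Put $z'=z_{W_1}*\dots*z_{W_h}$. For a path $T$ on three or six vertices, let $z_T$ be the join of the one or two cherries into which it can be cut.

\begin{claim}
Suppose $T$ is such a path with vertex set $R$, and $z'*z_T$ is not null-homotopic. Then the ends of $T$ have no neighbours in $O$.
\end{claim}

Suppose that an end of $T$ is adjacent to $u\in O\cap W_i$. We may assume that $u$ is an end of $W_i$. Indeed, otherwise $W_i=w_0w_1w_2w_3$ is a single segment, $w_0w_3$ is an edge, and by symmetry $u=w_1$. We then replace $W_i$ by the string $w_1w_2w_3w_0$, whose sphere is again represented by the cherry $w_1w_2w_3$. Now $W_i$ and $T$ together form a string with $4$, $7$ or $10$ vertices, whose sphere is $z_{W_i}*z_T$. This gives a configuration of type (a), contrary to the minimality of $|R|$. The claim follows.

We now build the decomposition. Take the $k$ cherries of $z^0_{W_1},\dots,z^0_{W_h}$ and $z_R$. Start with $F=\bigcup_iF_{W_i}$, and let the bags be the segments with more than one vertex. Each cherry of $z^0_{W_i}$ contains an edge of $F_{W_i}$ or lies inside a segment, and a segment with $3j+1$ vertices contains $j$ cherries. A bag with $j>1$ can arise here only in type (a), and there is at most one. It remains to deal with $R$.

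\medskip\noindent\textbf{Case 1.} \emph{The configuration has type (a).} There is nothing more to do.

\medskip\noindent\textbf{Case 2.} \emph{The configuration has type (b).} If $z_R$ is a pair of parallel edges, add one of them to $F$. If it is a path $v_1v_2v_3$, add $v_2v_3$ to $F$. By the claim, $v_1$ is then isolated in $G-V(F)$.

\medskip\noindent\textbf{Case 3.} \emph{The configuration has type (c), and $v_1v_6$ is not an edge.} Add $v_2v_3$ and $v_4v_5$ to $F$. By the claim, $v_1$ and $v_6$ are isolated in $G-V(F)$.

\medskip\noindent\textbf{Case 4.} \emph{The configuration has type (c), and $v_1v_6$ is an edge.} The cycle $v_1\dots v_6$ can be cut into two cherries in three ways, giving spheres $x_1=z_R$, $x_2$ and $x_3$. The matching complex of a $6$-cycle consists of two filled triangles joined by three disjoint edges, and each $x_i$ runs through a different pair of these edges. This complex is therefore homotopy equivalent to a wedge of two circles, for which we may take any two of the $x_i$. Joining with $z'$, we see that if two of the spheres $z'*x_i$ were null-homotopic in $\Delta(G)$, then all three would be. So at least two of them are not.

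A vertex $v\in R$ is the middle vertex of a cherry in only one $x_i$. Hence $v$ is an end of a path $T$ around the cycle for which $z'*z_T$ is not null-homotopic. By the claim, no vertex of $R$ has a neighbour in $O$. We make $R$ a bag with $j=2$.

\medskip
In each case the three conditions of Definition~\ref{def:cherry} hold.
\end{proof}

\section{Remarks and Open Problems}\label{sec:remarks}

Haxell, Narins and Szab\'o also showed that the bipartite graphs with $\eta=\nu/2$ are exactly the links of $3$-partite $3$-graphs with $\tau=2\nu$. Here the link of a vertex class is obtained by removing the vertices of that class from all edges. They asked whether either implication persists in higher uniformity. For $r=3$, neither does.

First, let $\cG$ be a $3$-partite $3$-graph consisting of three disjoint edges and one transversal. It has $\eta=\nu/3$ by Theorem~\ref{thm:main}. A $4$-partite $4$-graph with link $\cG$ has $\tau\leq3$, so $\tau=3\nu$ would force it to be intersecting. But then the three disjoint edges extend through a common vertex, and $\tau\leq2$.

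Second, remove from the affine plane of order $3$ three non-collinear points, one on each vertical line. Regard the six remaining points as edges and the twelve lines as vertices. This is an intersecting $4$-partite $4$-graph. It has $\tau=3$, because two lines covering six points would be parallel and would leave a line uncovered. The link of the class of vertical lines has $\nu=2$, so it cannot have $\eta=\nu/3$.

For $r\geq3$ we do not know the best bound on $|X|$ in Theorem~\ref{thm:stability}. Nor do we have an exact description of the $r$-graphs with $\eta=\lceil\nu/r\rceil$ when $r\geq3$ does not divide $\nu$. The theorem shows that they become extremal after the deletion of at most $r(2r-1)(r-1)$ vertices.

Finally, our results suggest an analogue of the Tutte--Berge formula. Does every graph $G$ have a matching $F$ such that
\[
 \eta(G)\geq|F|+\sum_{C}\left\lfloor\frac{|V(C)|+1}{3}\right\rfloor,
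\]
where $C$ runs over the components of $G-V(F)$? Corollary~\ref{cor:graphs} and the proof of Theorem~\ref{thm:odd} show that the answer is yes when $\eta(G)=\lceil\nu(G)/2\rceil$. A positive answer in general would contain the bounds of \cite{blvz} for all complete and complete bipartite graphs. We have not been able to decide this question.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:morse}]
(i) Let $1\leq k\leq\mu(\Delta)$, and take a schedule whose critical sets have size at least $k$. Every initial sequence of steps forms a subcomplex. The first step contains $\emptyset$, so it is a pair and yields a point. Adding a later pair is an elementary expansion, which preserves the homotopy type. Adding a critical set attaches a cell of dimension at least $k-1$, which preserves $(k-2)$-connectedness.

(ii) Concatenate optimal schedules of $\cF_1,\dots,\cF_n$.

(iii) Take optimal schedules of $\cF$ and $\cF'$, and go through the steps of $\cF$ in order. At a critical set $\sigma$, list the sets $\sigma\cup\rho$ with $\rho\in\cF'$, following the schedule of $\cF'$. At a pair $\{\sigma,\sigma'\}$, list the pairs $\{\sigma\cup\rho,\sigma'\cup\rho\}$ by increasing $|\rho|$. This is a schedule of $\cF*\cF'$, and each of its critical sets is the union of a critical set of $\cF$ and one of $\cF'$.
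\end{proof}

\end{document}
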